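# A short proof of fastest-species selection in critical competition–diffusion systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shu and Xiao proved that, in the critical $N$-species competition–diffusion system on the line, the species with the strictly largest Fisher–KPP speed excludes all the others and spreads as if it were alone. We give a short proof. It rests on two pointwise observations: the entropy dissipation of the fastest species dominates its KPP speed times the gradient of its entropy, and a first integral of the reaction system controls the $L^p$ norms of the slow species. We also correct and sharpen the statement on the position of the fronts. The last section gives short proofs of the two companion theorems, on travelling waves and on the bump.

## 1. Introduction

Let $N\ge2$, $q\ge1$ and $d_i,r_i>0$. Let $u=(u_1,\dots,u_N)$ be the bounded solution of

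$$
\partial_tu_i=d_i\partial_x^2u_i+r_iu_iW,\qquad W=1-\sum_{j=1}^Nu_j^q,\qquad t>0,\ x\in\mathbb R. \tag{1}
$$

The initial data take values in $[0,1]$ and are supported in an interval $[-R,R]$, and $\int u_1(0,x)\,dx>0$. Put $c_i=2\sqrt{d_ir_i}$ and assume

$$
c_1>c_s:=\max_{i\ge2}c_i .
$$

Let $U$ be a minimal-speed wave of the first species:

$$
d_1U''+c_1U'+r_1U(1-U^q)=0,\qquad U(-\infty)=1,\quad U(+\infty)=0.
$$

It is strictly decreasing. Set $m(t)=c_1t-\frac{3d_1}{c_1}\log t$.

**Theorem 1 (selection).** *As $t\to\infty$:*

**(a)** *$\|u_i(t)\|_{L^p(\mathbb R)}\to0$ for all $i\ge2$ and $1<p\le\infty$.*

**(b)** *$\sup_{|x|\le\underline ct}|1-u_1|+\sup_{|x|\ge\overline ct}u_1\to0$ whenever $0\le\underline c<c_1<\overline c$.*

**(c)** *There are constants $\eta_+,\eta_-$ such that*
$$
\sup_{\pm x\ge0}\big|u_1(t,x)-U(|x|-m(t)+\eta_\pm)\big|\to0 .
$$

This is Theorem 1.2 of Shu and Xiao [SX], with one necessary correction. In [SX], part (c) is stated with a single bounded shift $\eta(t)$ for both half-lines. That version is false in general. By (c), it forces $\eta(t)\to\eta_+$ and $\eta(t)\to\eta_-$, so it holds if and only if $\eta_+=\eta_-$. But translating the data by $x_0$ replaces $\eta_\pm$ by $\eta_\pm\mp x_0$. Thus the single-shift formula holds for exactly one choice of origin, which is $0$ for even data. Part (c) gives that formula whenever it is true, and with a constant shift in place of a bounded one.

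### Previous results

For $N=2$ and $q=1$, Alfaro and Xiao [AX] proved uniform extinction of the slow species and the logarithmic front asymptotics. They also excluded ultimately monotone travelling waves and discovered the slowly decaying central bump. Cai, Ma and Xiao [CMX] treated two species in higher dimensions. The method of [AX] for the Cauchy problem uses the two-species comparison principle, which is lost for $N\ge3$.

Shu and Xiao [SX] treated all $N$ and $q$, using an entropy modelled on Goh's Lyapunov function [G]. Theirs is the only previous proof of the general case that I know.

### What is new

The contribution is a simpler proof. We keep the entropy of [SX] and their idea of integrating it over a cone $|x|\le ct$ (Step 2). The rest is replaced as follows.

| Task | In [SX] | Here |
|---|---|---|
| Control of $u_1$ at the edge of the cone | A family of moving subsolutions, then a supersolution, then gradient estimates | One weighted integration (Step 1) |
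| Uniform extinction and spreading | An $L^{2q}$ energy estimate, the Gagliardo–Nirenberg and Nash inequalities, heat smoothing, and the Aronson–Weinberger theorem | Read off from the entropy bound (Step 3) |
| Extinction in every $L^p$ | The Duhamel analysis of their Section 4, done separately for $q>1$ and $q=1$ | One pointwise identity (Step 4) |
| Shape of the fronts | Referred to the two-species argument | Direct reduction to the scalar theorem, with constant shifts (Step 5) |

Apart from the maximum principle and interior regularity, the only result we quote is Bramson's theorem for the scalar equation. It is used only for (c), for which [SX] also invoke it.

Several devices are borrowed from other settings. Inequality (8) is an instance of the Modica–Mortola trick [MM]. Exponentially weighted functionals in a moving frame go back to Fife and McLeod [FM]. Quotient functionals like the one in Step 4 were used by Masuda and Takahashi [MT] for the Gierer–Meinhardt system.

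## 2. Preliminaries

We discard components that vanish identically. The others are smooth and satisfy $0<u_i\le1$ for $t>0$. Write

$$
L_i=\partial_t-d_i\partial_x^2,\qquad Y_i=\frac{\partial_xu_i}{u_i},\qquad w=1-u_1^q,\qquad g=\sum_{i\ge2}u_i^q ,
$$

so that $W=w-g$. Let $\Gamma_\tau(x)=(4\pi\tau)^{-1/2}e^{-x^2/4\tau}$. The positive constants $C$ and $\kappa$ do not depend on $(t,x)$ and may change from line to line.

Fix a smooth even function $\zeta$, nonincreasing on $[0,\infty)$, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. Put $\zeta_n(x)=\zeta(x/n)$.

**Linear bounds.** Since $-N\le W\le1$, the maximum principle gives, for every $\lambda>0$,

$$
e^{-r_iNt}\,\Gamma_{d_it}*u_i(0)\ \le\ u_i\ \le\ e^{\lambda(R-|x|)+(d_i\lambda^2+r_i)t}. \tag{2}
$$

For $\lambda=\sqrt{r_i/d_i}$ the right side is $Ce^{-\lambda(|x|-c_it)}$. Hence

$$
\sup_{|x|\ge ct}u_i+\int_{|x|\ge ct}u_i\,dx\le Ce^{-\kappa t}\qquad\text{for each fixed }c>c_i. \tag{3}
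$$

Since $L_iu_i$ is bounded, interior regularity shows that $u_i$ and $\partial_xu_i$ are bounded and uniformly continuous on $\{t\ge1\}$.

**The entropy of [SX].** Let $b$ belong to $\Sigma_q=\{b\in[0,\infty)^N:\sum b_i^q=1\}$. Define

$$
\phi_i(s)=\frac1{r_i}\int_{b_i}^s\frac{\sigma^q-b_i^q}{\sigma}\,d\sigma\ge0,\qquad
\Phi=\sum_i\phi_i(u_i),\qquad \Psi=\sum_id_i\phi_i(u_i).
$$

The chain rule gives

$$
L_i\phi_i(u_i)=(u_i^q-b_i^q)W-\frac{d_i}{r_i}\big(b_i^q+(q-1)u_i^q\big)Y_i^2. \tag{4}
$$

Since $\sum_i(u_i^q-b_i^q)=-W$, summing yields

$$
\Phi_t-\Psi_{xx}=-D,\qquad D:=W^2+\sum_i\frac{d_i}{r_i}\big(b_i^q+(q-1)u_i^q\big)Y_i^2. \tag{5}
$$

**Bramson's theorem** ([B, Theorems A and B, Example 2]; see also [ABK, Appendix A]). *Let $v$ solve $L_1v=r_1v(1-v^q)$ for $t>T$, with $0\le v\le1$. Suppose that $v(T,x)=1$ for $x<0$, and that $v(T,x)=O(e^{-\lambda x})$ as $x\to+\infty$ for some $\lambda>\sqrt{r_1/d_1}$. Then there is a constant $\eta$ such that*
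$$
\sup_{x\in\mathbb R}|v(t,x)-U(x-m(t)+\eta)|\to0\qquad(t\to\infty).
$$

Bramson treats $v_t=\frac12v_{xx}+f(v)$ with $f\in C^1[0,1]$, $f(0)=f(1)=0$, $f>0$ on $(0,1)$, $f'\le f'(0)=1$, and $1-f'(s)=O(s^\rho)$ for some $\rho>0$. The statement above is the case $f(s)=s-s^{q+1}$, rescaled.

## 3. Proof of Theorem 1

Fix any $c\in(c_s,c_1)$ and take $b=(1,0,\dots,0)$. The entropy of the first species is

$$
H:=\phi_1(u_1)=\frac1{r_1}\int_{u_1}^1\frac{1-\sigma^q}{\sigma}\,d\sigma .
$$

It is a decreasing function of $u_1$ and tends to $\infty$ as $u_1\to0$. The integrand lies between $1-\sigma$ and $w/u_1$, and $1-u_1\le w$. Therefore

$$
\frac{(1-u_1)^2}{2r_1}\le H\le\frac{w^2}{r_1u_1}. \tag{6}
$$

Since $W=w-g$ and $0\le w\le1$, identity (4) gives

$$
L_1H\le g-Q,\qquad Q:=w^2+\frac{d_1}{r_1}Y_1^2. \tag{7}
$$

Now $H_x=-wY_1/r_1$, so the arithmetic–geometric mean inequality gives the key estimate

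$$
Q\ \ge\ 2\sqrt{d_1/r_1}\;w|Y_1|\ =\ c_1|H_x|. \tag{8}
$$

Thus the dissipation absorbs the transport term in any frame that moves more slowly than $c_1$.

### Step 1. The edge of the cone

Let $I_t=[ct,ct+1]$. We claim that

$$
\int_1^\infty\max_{|x|\in I_t}H(t,x)\,dt<\infty. \tag{9}
$$

By reflection it suffices to treat $x\in I_t$. Choose $\mu,\delta>0$ with $c+d_1\mu=(1-\delta)c_1$, and set

$$
\psi=e^{-\mu|x-ct|},\qquad A(t)=\int_{\mathbb R}\psi H\,dx,\qquad B(t)=\int_{\mathbb R}\psi Q\,dx .
$$

By (2), $H\le-r_1^{-1}\log u_1$ grows at most quadratically in $x$, locally uniformly in $t\ge1$. So $A$ is locally bounded on $[1,\infty)$. For any $c'\in(c_s,c)$, estimate (3) gives

$$
\int\psi g\,dx\le N\int_{-\infty}^{c't}\psi\,dx+\int_{c't}^\infty g\,dx\le Ce^{-\kappa t}.
$$

The weight $\psi$ is Lipschitz, with $\psi_t=-c\psi_x$ and $|\psi_x|=\mu\psi$. By (7) and (8), almost everywhere,

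$$
(\psi H)_t-(d_1\psi H_x-c\psi H)_x=\psi L_1H+(c\psi-d_1\psi_x)H_x\le\psi g-\delta\psi Q .
$$

Multiply by $\zeta_n$ and integrate over $[t_1,t_2]\times\mathbb R$, where $1\le t_1<t_2$. The divergence term contributes $-\iint\big(d_1(\zeta_n'\psi)_x+c\zeta_n'\psi\big)H$, which is $O(1/n)$ because $A$ is locally bounded. Letting $n\to\infty$, we get

$$
A(t_2)+\delta\int_{t_1}^{t_2}B\,dt\le A(t_1)+Ce^{-\kappa t_1}. \tag{10}
$$

Hence $A$ is bounded and $B$ is integrable on $[1,\infty)$.

Let $x_*$ maximize $u_1(t,\cdot)$ on $I_t$. It minimizes both $H$ and $w$ there. Since $\psi\ge e^{-\mu}$ on $I_t$, we have $H(t,x_*)\le e^\mu A(t)\le C$, and so $u_1(t,x_*)\ge1/C$. Then (6) gives $H(t,x_*)\le Cw(t,x_*)^2\le C\int_{I_t}Q\,dx$. Using (8) again,

$$
\max_{I_t}H\le H(t,x_*)+\int_{I_t}|H_x|\,dx\le CB(t). \tag{11}
$$

This proves (9).

### Step 2. The entropy in the cone

Let $\chi=\chi_0(|x|-ct)$, where $\chi_0:\mathbb R\to[0,1]$ is smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Both $\Phi$ and $\Psi$ lie between $0$ and $C(H+g)$. So (5) gives, for $t\ge1$,

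$$
\frac d{dt}\int\chi\Phi\,dx+\int\chi D\,dx=\int(\chi_t\Phi+\chi_{xx}\Psi)\,dx\le C\max_{|x|\in I_t}(H+g).
$$

The right side is integrable in time by (9) and (3). Together with (6), this yields

$$
\sup_{t\ge1}\int_{-ct}^{ct}(1-u_1)^2dx<\infty,\qquad \int_1^\infty\!\!\int\chi D\,dx\,dt<\infty. \tag{12}
$$

In particular, $W$, $Y_1$ and $\partial_xu_1=u_1Y_1$ are square integrable on the cone $\Omega=\{t\ge1,\ |x|\le ct\}$.

### Step 3. Uniform convergence

A uniformly continuous function in $L^2(\Omega)$ tends to $0$ uniformly in $\Omega$ as $t\to\infty$. Otherwise it would stay away from $0$ on infinitely many disjoint subsets of $\Omega$ of a fixed area. Hence $W\to0$ and $\partial_xu_1\to0$ uniformly for $|x|\le ct$.

By (12), every subinterval of $[-ct,ct]$ of length $\ell$ contains a point where $1-u_1\le C\ell^{-1/2}$. So for $\ell\le2ct$,

$$
\sup_{|x|\le ct}(1-u_1)\le C\ell^{-1/2}+\ell\sup_{|x|\le ct}|\partial_xu_1| .
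$$

Let $t\to\infty$ and then $\ell\to\infty$. We find that $u_1\to1$, and therefore $g=w-W\to0$, uniformly for $|x|\le ct$. Since $c\in(c_s,c_1)$ is arbitrary, this and (3) prove (b) and the case $p=\infty$ of (a).

### Step 4. Extinction in $L^p$

Fix $i\ge2$ and $1<p<\infty$. Put

$$
\beta=pr_i/r_1,\qquad F=u_i^pu_1^{-\beta},\qquad J=F\,(pd_iY_i-\beta d_1Y_1).
$$

We have $\partial_t\log u_j=d_j(\partial_xY_j+Y_j^2)+r_jW$ and $F_x=F(pY_i-\beta Y_1)$. By the choice of $\beta$, the terms containing $W$ cancel in $F_t$, and

$$
F_t-J_x=-F\Big[d_ip(p-1)Y_i^2-(d_1+d_i)p\beta\,Y_iY_1+d_1\beta(\beta+1)Y_1^2\Big]\le CFY_1^2 .
$$

The inequality follows by completing the square in $Y_i$, which is possible because $p>1$.

For large $t$ and $|x|\le ct$, Step 3 gives $u_1\ge\frac12$. There we have $u_i^p\le F\le2^\beta u_i^p$ and, since the gradients are bounded, $|J|\le Cu_i^{p-1}$. By (3), $F$ and $J$ are exponentially small at $x=\pm ct$. Thus, for large $t$,

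$$
\frac d{dt}\int_{-ct}^{ct}F\,dx\le C\int_{-ct}^{ct}Y_1^2\,dx+Ce^{-\kappa t}.
$$

The right side is integrable by Step 2. With (3), this shows that $\|u_i(t)\|_p$ stays bounded, for every $p>1$. Choosing $1<p_0<p$, we obtain

$$
\|u_i(t)\|_p^p\le\|u_i(t)\|_\infty^{p-p_0}\,\|u_i(t)\|_{p_0}^{p_0}\to0 .
$$

This proves (a).

### Step 5. The fronts

By reflection it suffices to treat $x\ge0$. The function $\gamma(t)=r_1\sup_{x\ge ct}g$ is integrable by (3). Given $\varepsilon\in(0,\frac12)$, choose $T$ such that $\int_T^\infty\gamma\le\varepsilon$ and $u_1\ge1-\varepsilon$ for $t\ge T$, $|x|\le ct$.

Let $v$ solve $L_1v=r_1v(1-v^q)$ for $t>T$, with $v(T,x)=1$ for $x<0$ and $v(T,x)=u_1(T,x)$ for $x\ge0$. Since $g\ge0$, comparison gives $u_1\le v\le1$.

For a lower bound, let $z=(1-\varepsilon)\exp\big(-\int_T^t\gamma\big)\,v$. In the region $x>ct$,

$$
L_1z=r_1z(1-v^q)-\gamma z\le r_1z(1-z^q-g).
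$$

Regarding $g$ as a given coefficient, $z$ is a subsolution there of the scalar equation satisfied by $u_1$. Moreover, $z\le u_1$ for $t=T$, $x\ge0$, and $z\le1-\varepsilon\le u_1$ for $0\le x\le ct$. So $z\le u_1$ for all $x\ge0$, and

$$
(1-2\varepsilon)v\le u_1\le v\qquad(t\ge T,\ x\ge0).
$$

By (2), Bramson's theorem applies to $v$. It gives a constant $\eta_\varepsilon$ with

$$
\limsup_{t\to\infty}\ \sup_{x\ge0}|u_1(t,x)-U(x-m(t)+\eta_\varepsilon)|\le2\varepsilon. \tag{13}
$$

Apply this for $\varepsilon$ and $\varepsilon'$ at the point $x=m(t)-\min(\eta_\varepsilon,\eta_{\varepsilon'})$. We get

$$
U(0)-U(|\eta_\varepsilon-\eta_{\varepsilon'}|)\le2\varepsilon+2\varepsilon'.
$$

As $U$ is strictly decreasing, $\eta_\varepsilon$ has a limit $\eta_+$ as $\varepsilon\to0$. As $U$ is uniformly continuous, (13) now gives (c). The proof of Theorem 1 is complete. ∎

## 4. The two companion theorems

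Nothing in this section is needed for Theorem 1. We include it so that all three theorems of [SX] are covered.

### 4.1. Travelling waves

**Theorem 2** ([SX, Theorem 1.1]). *Let $c\in\mathbb R$ and $d_i,r_i>0$ be arbitrary. Let $u=V(x-ct)$ be a bounded nonnegative $C^2$ solution of (1) whose limits $V(\pm\infty)$ lie in $\Sigma_q$. Then $V$ is constant.*

The proof in [SX] uses a Riccati analysis of $V_i'/V_i$, a lemma on vanishing endpoints, and a separate argument for $c=0$. A single cutoff replaces all three.

*Proof.* By reflection we may assume $c\ge0$. A component that vanishes at a point has zero derivative there, so it vanishes identically, and we discard it. Take $b=V(+\infty)$ in (5). In the variable $\xi=x-ct$, we have $\Phi\ge0$, $\Phi(+\infty)=0$ and

$$
D=\Psi''+c\Phi'=P''-\Lambda'+c\Phi',\qquad P=\sum_i\frac{d_i}{qr_i}V_i^q,\qquad \Lambda=\sum_i\frac{d_i}{r_i}b_i^qY_i .
$$

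Here $P$ is bounded, and $\Lambda^2\le CD$ by Cauchy–Schwarz. Therefore

$$
\int\zeta_n^2D=\int(\zeta_n^2)''P+2\int\zeta_n\zeta_n'\Lambda-c\int(\zeta_n^2)'\Phi\ \le\ \frac Cn+\frac12\int\zeta_n^2D+c\sup_{\xi\ge n}\Phi .
$$

In the last term we dropped the contribution of $\xi<0$, where $(\zeta_n^2)'\Phi\ge0$. Letting $n\to\infty$ gives $D\equiv0$, so $W\equiv0$. Then $d_iV_i''+cV_i'=0$, and the bounded solutions of this equation on $\mathbb R$ are constant. ∎

### 4.2. The bump

**Theorem 3.** *In the setting of Theorem 1, let $i\ge2$ with $u_i\not\equiv0$, and let $T\ge0$. There is a constant $C$ such that, for all $t>T$ and $x\in\mathbb R$,*

$$
\frac1{C\sqrt{t-T}}\exp\Big(-\frac{(|x|+R)^2}{4d_i(t-T)}\Big)\le u_i(t,x)\le\frac C{\sqrt t}.
$$

*In particular, for each $M>0$, $\sqrt t\,\inf_{|x|\le M\sqrt t}u_i$ is bounded below by a positive constant for $t\ge1$.*

The lower bound is [SX, Theorem 1.3]. The matching upper bound is a by-product that is not stated there. The proof is the absorption argument that [SX] use for $q=1$, arranged to cover all $q\ge1$ at once.

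*Proof.* We use the notation of Section 3. Multiply $\chi$ by a smooth function of $t$ with values in $[0,1]$, equal to $0$ for $t\le1$ and to $1$ for $t\ge2$, and call the product $\chi$ again. Put $a=qr_1$ and

$$
z_1=\chi(u_1^q-1),\qquad z_j=\chi u_j^q\quad(j\ge2),\qquad S=\sum_jz_j=-\chi W,
$$

$$
f_1=L_1z_1+aS,\qquad f_j=L_jz_j\quad(j\ge2).
$$

These functions are smooth, compactly supported in $x$, and zero for $t\le1$. We show that $\|S(t)\|_\infty$ is integrable in time.

*The sources.* We claim that

$$
|f_j|\le Cg|S|+h\qquad\text{with }h\in L^1((0,\infty)\times\mathbb R). \tag{14}
$$

We have $L_j(u_j^q)=qr_ju_j^qW-q(q-1)d_ju_j^qY_j^2$, and the last term is $O(D)$. Let $k_j$ collect the terms of $L_jz_j$ in which a derivative falls on $\chi$. Then

$$
f_1=a(g+W)S+O(\chi D)+k_1,\qquad f_j=-qr_ju_j^qS+O(\chi D)+k_j\quad(j\ge2).
$$

Now $|WS|\le\chi D$, and $\chi D$ is integrable by (12). It remains to show that the $k_j$ are integrable over $t\ge2$, where they are supported in $|x|\in I_t$.

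For $j\ge2$ we have $|k_j|\le C(u_j+|\partial_xu_j|)\le Ce^{-\kappa t}$. This follows from (3) and the interior gradient estimate for the linear equation $L_ju_j=r_jWu_j$.

For $j=1$ we have $|k_1|\le C(w+|Y_1|)\le C\sqrt Q$. By Cauchy–Schwarz and reflection, it suffices to show that $\sqrt B$ is integrable. Integration by parts on each side of $x=ct$, followed by (11) and (8), gives

$$
\mu A(t)\le2H(t,ct)+\int\psi|H_x|\,dx\le CB(t).
$$

By (10), the tail $E(t)=\int_t^\infty B$ therefore satisfies $E\le-CE'+Ce^{-\kappa t}$ almost everywhere, so it decays exponentially. Hence $\int_1^\infty\sqrt B\le\sum_{n\ge1}\sqrt{E(n)}<\infty$. This proves (14).

*Absorption.* By construction,

$$
(L_1+a)S=\sum_jf_j+\sum_{j\ge2}(d_j-d_1)\partial_x^2z_j .
$$

Duhamel's formula, applied to each $z_j$ with $j\ge2$ and then to $S$, gives $S(t)=\sum_j\int_0^tK_j(t-s)*f_j(s)\,ds$, where

$$
K_j(t)=e^{-at}\Gamma_{d_1t}+(d_j-d_1)\int_0^te^{-as}\,\Gamma''_{d_1s+d_j(t-s)}\,ds .
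$$

We have $d_1s+d_j(t-s)\ge t\min(d_1,d_j)$ and $\int_0^te^{-as}ds\le Ct/(1+t)$. By the scaling of $\Gamma$,

$$
\|K_j(t)\|_\infty\le\frac{Ct^{-1/2}}{1+t},\qquad \|K_j(t)\|_2\le\frac{Ct^{-1/4}}{1+t}.
$$

Both bounds are integrable on $(0,\infty)$. Pair the first with $h$ and the second with $g|S|$ in (14). This gives, with $C$ independent of $\tau$,

$$
\int_0^\tau\|S(t)\|_\infty\,dt\le C+C\int_0^\tau\|g(t)\|_2\,\|S(t)\|_\infty\,dt .
$$

By Theorem 1(a), $\|g(t)\|_2\to0$. So the large-time part of the last integral is absorbed by the left side, and $\int_0^\infty\|S(t)\|_\infty\,dt<\infty$.

*Conclusion.* By this and (3), the function $\omega(t)=\sup_{|x|\le ct}|W|+\sup_{|x|\ge ct}g$ is integrable on $(0,\infty)$. It satisfies

$$
-\omega(t)\le W\le\omega(t)+\mathbf 1_{\{|x|>ct\}} .
$$

The left inequality gives $u_i(t)\ge\exp\big(-r_i\int_0^\infty\omega\big)\,\Gamma_{d_i(t-T)}*u_i(T)$. Restricting the convolution to $[-R,R]$ yields the lower bound.

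The right inequality gives $L_i\big(e^{-r_i\int_0^t\omega}u_i\big)\le r_iu_i\mathbf 1_{\{|x|>ct\}}$. By Duhamel's formula and (3),

$$
u_i(t,x)\le Ct^{-1/2}+C\int_0^t(t-s)^{-1/2}e^{-\kappa s}\,ds\le Ct^{-1/2}. \qquad ∎
$$
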